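\documentclass[10pt,a4paper]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ps}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Jn}{Join}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Finiteness theorems for secant defective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\Ps^r$ be an irreducible, complex, projective variety of dimension $n$ which is $k$--defective. If its contact locus is irreducible, we prove that $X$ lies in a variety with the same $k$--th secant variety and with degree bounded in terms of $n$ and $k$. In general, we show that the defect comes from a join of varieties of bounded degree. If $X$ is smooth and has no apparent double points, we prove the sharp inequality $\deg\Sec(X)\leq\binom{2n-1}{n}$. More generally, among these manifolds the Veronese variety maximizes the degree and the Hilbert function of every secant variety.
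\end{abstract}

\maketitle

\section{Introduction.}

Let $X\subset\Ps^r$ be a nondegenerate, irreducible, complex, projective variety of dimension $n\geq 1$. When $X$ is smooth, its general projection to $\Ps^{2n}$ has a finite number $\delta_X$ of double points. Ciliberto and Di Gennaro \cite{CD} study how large $\delta_X$ can be. We are concerned with the opposite extreme $\delta_X=0$, which means that the secant variety $\Sec(X)$ has dimension at most $2n$, and with its analogue for higher secant varieties.

For $k\geq 1$, let $S^k(X)$ be the closure of the union of the spans of $k+1$ points of $X$, so that $S^1(X)=\Sec(X)$. One calls $X$ \emph{$k$--defective} if $\dim S^k(X)<\min\{r,(k+1)(n+1)-1\}$. Suppose $S^k(X)\neq\Ps^r$, take general points $x_0,\dots,x_k\in X$, and take a general hyperplane tangent to $X$ at all of them. The components through the $x_i$ of the locus where this hyperplane is tangent form the \emph{$k$--contact locus}. It has positive dimension if $X$ is $k$--defective. Either it is irreducible, or it has $k+1$ components, one through each $x_i$ (see \cite{CC1,CC3}).

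The classification of defective varieties goes back to Severi, Scorza and Terracini. It is known for surfaces and threefolds \cite{CC1,CC2}, and for fourfolds when $k=1$ \cite{CCR}. The entries in these lists often have arbitrarily large degree. They typically consist of subvarieties of a few special varieties, such as Veronese and Segre varieties, or of subvarieties of cones over arbitrary varieties of smaller dimension. In \S\ref{proof} we prove that there is a pattern of this kind for all $n$ and $k$, with no assumption on the singularities.

\begin{theorem}\label{main}
For all $n,k\geq 1$ there is an explicit constant $D=D(n,k)$ with the following property. Let $X\subset\Ps^r$ be a nondegenerate, irreducible variety of dimension $n$ with $S^k(X)\neq\Ps^r$. Then there are an irreducible variety $V\supseteq X$ with $S^k(V)=S^k(X)$, and a dominant rational map $V\dashrightarrow B$ whose general fibre $V_b$ is irreducible of degree at most $D$, such that
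\begin{equation}\label{eq:join}
\dim S^k(X)=(k+1)\dim B+\dim\Jn(V_{b_0},\dots,V_{b_k})
\end{equation}
for general $b_0,\dots,b_k\in B$.

If the $k$--contact locus of $X$ is irreducible, then $B$ is a point. In this case $\deg V\leq D$ and $\deg S^k(X)\leq D^{k+1}$.
\end{theorem}

Formula \eqref{eq:join} says that the join of $k+1$ general fibres accounts for the whole defect of $V$. When $B$ is a point, the dimension and the degree of $V$ are bounded, hence so is $r$, and $V$ belongs to one of finitely many Chow varieties. Thus:

\begin{corollary}\label{finite}
For given $n$ and $k$ there are finitely many algebraic families of varieties $V$ such that every nondegenerate $n$--fold contained in some $V$ is $k$--defective, and every $k$--defective $n$--fold with irreducible contact locus is contained in some $V$.
\end{corollary}

For smooth varieties with $\delta_X=0$, a different method gives optimal bounds. Let $V_n\subset\Ps^{n(n+3)/2}$ be the quadratic Veronese image of $\Ps^n$, and let $h_Z$ denote the Hilbert function of a projective variety $Z$. In \S\ref{sharp} we prove:

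\begin{theorem}\label{veronese}
Let $X\subset\Ps^r$ be a smooth, irreducible variety of dimension $n$ with $\dim\Sec(X)\leq 2n$. Then for all $k\geq 1$ and $m\geq 0$
$$
h_{S^k(X)}(m)\leq h_{S^k(V_n)}(m)\qquad\text{and}\qquad \deg S^k(X)\leq\deg S^k(V_n).
$$
In particular $\deg\Sec(X)\leq\binom{2n-1}{n}$.
\end{theorem}

The case $m=1$ is Zak's bound $r\leq n(n+3)/2$ (\cite{Zak}, Chapter V). The statement is false for $k=0$, because the degree of $X$ is unbounded (see Remark \ref{finalr}, $(i)$). Sharp \emph{lower} bounds for $\deg S^k(X)$ are due to Ciliberto and Russo \cite{CR}; see \cite{HR} for the tangential variety. Boundedness was known when general points of $X$ are joined by curves of given degree, for instance when the entry loci are quadrics (see \cite{IR,PR}). The entry loci of an arbitrary defective variety have unbounded degree, and we know of no earlier finiteness result covering them.

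The proof of Theorem \ref{veronese} also shows that the double curve of a general projection of a smooth $n$--fold $X\subset\Ps^{2n}$ to $\Ps^{2n-1}$ has at most $\binom{2n-1}{n}$ components, and this is sharp (see Corollary \ref{franchetta}). For $n=2$, a theorem of Franchetta says that the double curve is irreducible except for the Veronese surface, where it has three components (see \cite{GP}, Theorem 5.8). Lopez and Ran \cite{LR} proved that the double locus of a general projection of a smooth $X\subset\Ps^r$ to $\Ps^{r-1}$ is irreducible when $3n>2(r-1)$.

\section{Proof of Theorem \ref{main}}\label{proof}

Put $E=\C^{r+1}$ and $S=S^k(X)$. We write $\hat Z\subseteq E$ for the affine cone over $Z\subseteq\Ps^r$, and $\sigma:E^{k+1}\to E$ for the sum. Set
$$
\beta=r-1-\dim S,\qquad s=(k+1)(n+1)-1,\qquad e=(n+1)^{2^{s}},\qquad D=(se)^s.
$$

\begin{remark}\label{setup}
$(i)$ Let $Y$ be a smooth, affine, dense open subset of the dual variety of $S$; we shrink it whenever convenient. For $h\in Y$, let $\Pi_h\subset E$ be the annihilator of the affine tangent space to the dual variety at $h$. Consider the vector bundle
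$$
P=\{(h,q)\in Y\times E: q\in\Pi_h\},\qquad \ev:P\to E,\quad \ev(h,q)=q.
$$
By biduality, $\ev$ maps $P$ dominantly to $\hat S$, and a smooth point $p$ of $\hat S$ lies in $\Pi_h$ if and only if $h$ is tangent to $\hat S$ at $p$. So the general fibre of $\ev$ has dimension $\beta$.

$(ii)$ Let $\Omega\subset\hat X^{k+1}$ be the dense open set of those $x=(x_0,\dots,x_k)$ such that the $x_i$ are smooth points of $\hat X$, $\sigma(x)$ is a smooth point of $\hat S$, and $\sum T_{x_i}\hat X=T_{\sigma(x)}\hat S$ (Terracini's Lemma). Let $U\subset Y\times\Omega$ be the set of pairs $(h,x)$ with $h$ tangent to $\hat S$ at $\sigma(x)$. It is smooth and irreducible of dimension $(k+1)(n+1)+\beta$, and the map $U\to P$ given by $(h,x)\mapsto(h,\sigma(x))$ is dominant. We may assume that $U\to Y$ is smooth.

The fibre of $U$ over $h$ is $\Omega\cap\Gamma_h^{k+1}$, where $\Gamma_h$ is the set of smooth points of $\hat X$ at which $h$ is tangent. Hence $\Gamma_h$ is smooth at each $x_i$, and by symmetry its dimension $\gamma+1$ at $x_i$ does not depend on $i$. Putting $\rho=n-\gamma$, we get
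\begin{equation}\label{eq:dimY}
\dim Y=(k+1)\rho+\beta.
\end{equation}
A small rescaling of the vectors $x_i$ keeps $(h,x)$ in $U$, and therefore $x_i\in\Pi_h$ for all $i$. Let $I\subseteq P$ be the closure of the set of pairs $(h,x_0)$ with $(h,x)\in U$. It is irreducible of dimension $\dim Y+\gamma+1$, its fibres over $Y$ are cones, and it contains all the pairs $(h,x_i)$.

$(iii)$ We may assume that $T_Y$ is trivial, and that there is a splitting $E=E'\oplus E''$ for which each $\Pi_h$ is the graph of a linear map $A(h):E'\to E''$. Then $P=Y\times E'$ and $\ev(h,t)=(t,A(h)t)$. For $q=(t,A(h)t)$ define
$$
\varphi_{h,q}:T_hY\to E'',\qquad \eta\mapsto(\partial_\eta A)(h)\,t.
$$
This is the classical \emph{focal map} of the family $\{\Pi_h\}$ (see \cite{MT} for its use on secant varieties of Severi and Scorza varieties). It depends linearly on $q$, and the kernel of $d\ev$ at $(h,q)$ is $\ker\varphi_{h,q}\times\{0\}$.
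\end{remark}

The theorem follows from two propositions. The first, which is the main point, enlarges $X$ until its contact loci have bounded degree.

\begin{proposition}\label{enlarge}
There is an irreducible variety $V\supseteq X$ with $S^k(V)=S$ such that the following hold for general $q=(q_0,\dots,q_k)\in\hat V^{k+1}$.

$(i)$ If $q'\in\hat V^{k+1}$ is close to $q$ and $\sigma(q')=\sigma(q)$, then for each $i$ the points $[q_i]$ and $[q'_i]$ lie on an irreducible subvariety of $V$ of degree at most $e$.

$(ii)$ If the $k$--contact locus of $X$ is irreducible, then $[q_0],\dots,[q_k]$ all lie on one irreducible subvariety of $V$ of degree at most $e$.
\end{proposition}

The second is of a known type (cf. \cite{HK,Hwang,AI}). It rests on the differentiation argument of Ein, K\"uchle and Lazarsfeld \cite{EKL}. We prove it at the end of the section in the form we need.

\begin{proposition}\label{fibration}
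Let $V\subseteq\Ps^r$ be an irreducible variety of dimension $v\geq 1$, and let $e$ be any positive integer. There are a dense open set $V^\circ\subseteq V$ and a dominant morphism $f:V^\circ\to B$ such that:

$(i)$ $f$ is constant on $C\cap V^\circ$ for every irreducible $C\subseteq V$ of degree at most $e$;

$(ii)$ the closure of a general fibre of $f$ is irreducible of degree at most $(ve)^v$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{fibration} to the variety $V$ of Proposition \ref{enlarge}. Since $\dim V\leq\dim S\leq s$, the general fibre $V_b$ has degree at most $D$. Let $q\in\hat V^{k+1}$ be general and put $b_i=f([q_i])$. By Proposition \ref{enlarge}, $(i)$, the fibre of $\sigma:\hat V^{k+1}\to\hat S$ through $q$ is contained, near $q$, in $\hat V_{b_0}\times\dots\times\hat V_{b_k}$. Hence the sum has general fibres of the same dimension on this product and on $\hat V^{k+1}$, which is \eqref{eq:join}.

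If the contact locus is irreducible, then by Proposition \ref{enlarge}, $(ii)$, the map $f$ takes the same value at two general points, so $B$ is a point. Finally $S^k(V)$ is a linear projection of the ruled join of $k+1$ copies of $V$, which has degree $(\deg V)^{k+1}$.
\end{proof}

The proof of Proposition \ref{enlarge} requires two lemmas.

\begin{lemma}\label{rank}
At a general point of $I$ the focal map has rank $\rho$, and the kernel of $d\ev$ is tangent to $I$. Moreover $\dim\bigcap_i\ker\varphi_{h,x_i}\leq\beta$ for general $(h,x)\in U$.
\end{lemma}

\begin{proof}
The general fibre of $\ev:I\to\hat X$ has dimension $\dim Y-\rho$, and its tangent spaces lie in the kernel of $d\ev$. Therefore $\rk\varphi\leq\rho$ on $I$. Let $(h,x)\in U$ be general and put $p=\sum x_i$. Then $(h,p)$ is general in $P$, so $\ker\varphi_{h,p}$ has dimension $\beta$. By \eqref{eq:dimY} and linearity,
$$
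(k+1)\rho=\rk\varphi_{h,p}\leq\sum_{i=0}^k\rk\varphi_{h,x_i}\leq(k+1)\rho.
$$
Thus $\rk\varphi_{h,x_i}=\rho$, and the kernel of $d\ev$ at $(h,x_i)$ coincides with the tangent space to the fibre of $I\to\hat X$. The last assertion holds because $\bigcap_i\ker\varphi_{h,x_i}\subseteq\ker\varphi_{h,p}$.
\end{proof}

By a \emph{form of degree $l$} on $P=Y\times E'$ we mean a homogeneous polynomial of degree $l$ in $t\in E'$ with coefficients in $\mathcal O(Y)$. If $J\subseteq P$ is closed and irreducible, contains $I$, and is defined by forms, its \emph{fibre degree} is the degree of its general fibre $J_h\subseteq\Pi_h$. We have no control on $Y$ or on the coefficients of our forms. None is needed, because differentiating along $Y$ does not change the degree of a form.

\begin{lemma}\label{hull}
There is an irreducible subvariety $J\subseteq P$ containing $I$, defined by forms and of fibre degree at most $e$, such that at a general point of $J$ the focal map has rank $\rho$ and the kernel of $d\ev$ is tangent to $J$.
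\end{lemma}

\begin{proof}
The entries of the matrix $\varphi$ are forms of degree $1$. Choose a $\rho\times\rho$ minor $M$ which does not vanish on $I$. Cramer's rule gives vector fields $\xi_1,\dots,\xi_{\dim Y-\rho}$ on $P$ in the direction of $Y$, whose coefficients are forms of degree $\rho$, and which are a basis of $\ker d\ev$ wherever $M\neq 0$ and $\rk\varphi=\rho$. By Lemma \ref{rank} they are tangent to $I$. So if $F$ is a form of degree $l$ vanishing on $I$, then $\xi_jF$ is a form of degree $l+\rho$ vanishing on $I$.

We construct irreducible varieties $P=J_0\supset J_1\supset\cdots$ containing $I$, with fibre degrees $d_0=1,d_1,\dots$, as follows. If some form of degree at most $d_i+\rho$ vanishes on $I$ but not on $J_i$, let $J_{i+1}$ be a component of its zero locus in $J_i$ which contains $I$. Otherwise stop. By B\'ezout's theorem $d_{i+1}\leq d_i(d_i+\rho)$, whence $d_{i+1}+\rho\leq(d_i+\rho)^2$. The dimension of the general fibre drops at each step, so there are at most $\dim\Ps(\Pi_h)\leq s$ steps. We arrive at a variety $J$ of fibre degree $d\leq(\rho+1)^{2^s}\leq e$ such that
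\begin{equation}\label{eq:closed}
\text{every form of degree at most $d+\rho$ vanishing on $I$ vanishes on $J$.}
\end{equation}

By \eqref{eq:closed}, the minors of order $\rho+1$ of $\varphi$ vanish on $J$. The minor $M$ does not, since $I\subseteq J$. Hence at a general point of $J$ we have $\rk\varphi=\rho$, and the $\xi_j$ span $\ker d\ev$.

The ideal of a reduced, equidimensional, projective scheme of degree $d$ is generated at each smooth point by its forms of degree $d$; it suffices to take the cones over the scheme with general vertices (see \cite{Mumford}, proof of Theorem 1). Apply this to the generic fibre of $J$ over the field $\C(Y)$, and clear denominators. We get forms of degree $d$ which generate the ideal of $J$ at its general point. If $F$ is one of them, then $\xi_jF$ has degree $d+\rho$ and vanishes on $I$, hence on $J$ by \eqref{eq:closed}. So each $\xi_j$ is tangent to $J$.
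\end{proof}

\begin{proof}[Proof of Proposition \ref{enlarge}]
Let $J$ be as in Lemma \ref{hull}, and let $\hat V$ be the closure of $\ev(J)$. It is an irreducible cone containing $\hat X$. The general fibre of $J\to\hat V$ has dimension $\dim Y-\rho$, so for general $h\in Y$
$$
\dim\hat V=\rho+\dim J_h.
$$
The fibre product of $k+1$ copies of $J$ over $Y$ is a closed subset of $Y\times E^{k+1}$ containing $U$. Let $W$ be any of its components which contains $U$. Then $W$ dominates $Y$, and by \eqref{eq:dimY}
$$
\dim W=\dim Y+(k+1)\dim J_h=(k+1)\dim\hat V+\beta.
$$
Consider the projection $W\to\hat V^{k+1}$. At a general point $(h,x)$ of $U$, the tangent space to its fibre is contained in $\bigcap_i\ker\varphi_{h,x_i}$, which has dimension at most $\beta$ by Lemma \ref{rank}. Therefore the projection is dominant. On the other hand, if $(h,q)\in W$ then all the $q_i$ lie in the linear space $\Pi_h\subseteq\hat S$, and so does their sum. This proves $S^k(V)=S$.

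$(i)$ Define $U_V$ as in Remark \ref{setup}, $(ii)$, with $V$ in place of $X$. It is irreducible of dimension $(k+1)\dim\hat V+\beta$. If $(h,q)\in W$ is general, then $q$ is general in $\hat V^{k+1}$ and $\sigma(q)\in\Pi_h$, so $(h,q)\in U_V$. Comparing dimensions, we see that $W$ is the closure of $U_V$. Now let $q'$ be close to $q$, with $\sigma(q')=\sigma(q)$. Then $(h,q')\in U_V\subseteq W$, so $q'_i$ lies on a component of $J_h$ passing through $q_i$. This component is the cone over an irreducible subvariety of $V$ of degree at most $e$.

$(ii)$ The points $(h,q)$ such that $h$ is general and all the $q_i$ lie on the same component of $J_h$ are dense in a union of components of the fibre product. If the contact locus of $X$ is irreducible, this union contains $U$. Indeed, for general $(h,x)\in U$, the component of $\Gamma_h$ through $x_0$ is contained in $J_h$ and passes through all the $x_i$. So we may choose $W$ in this union, and the assertion follows because $W$ dominates $\hat V^{k+1}$.
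\end{proof}

\begin{proof}[Proof of Proposition \ref{fibration}]
Call a subvariety of $V$ \emph{small} if it is irreducible of degree at most $e$. Call a rational function on $V$ \emph{invariant} if there is a dense open set $V'$ on which it is regular, and it is constant on $C\cap V'$ for every small $C$. The invariant functions form a field $K$, which is algebraically closed in $\C(V)$. Choose $B$ with $\C(B)=K$. After shrinking we get a smooth morphism $f:V^\circ\to B$ of smooth varieties, with irreducible fibres, which satisfies $(i)$. Let $a$ be the dimension of the fibres; we may assume $a\geq 1$. Write $V_x$ for the closure of the fibre through $x$.

Fix $m\geq 1$. Let $L_i(x)$ be the space of homogeneous polynomials of degree $m$ on $\Ps^r$ whose restriction to $V_x$ vanishes to order greater than $iem$ at $x$. Shrinking $V^\circ$, we may assume that $L_0,\dots,L_a$ are vector bundles on it. In the irreducible variety $T=V^\circ\times_BV^\circ$ consider the closed sets
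$$
Z_i=\{(x,y)\in T: F(y)=0\ \text{for all}\ F\in L_i(x)\}.
$$
They form an increasing chain, and $Z_0$ is the diagonal, which has codimension $a$. We claim that $Z_a=T$. If not, for some $i<a$ the sets $Z_i$ and $Z_{i+1}$ have a common component $Z\neq T$ containing the diagonal.

Let $(x,y)\in Z$ be general. The second projection $Z\to V^\circ$ is dominant, so it has a local holomorphic section $y'\mapsto(x(y'),y')$ through $(x,y)$. Take $F\in L_{i+1}(x)$ and extend it to a local section $F_{x'}$ of $L_{i+1}$, for $x'\in V_x$. The function $G(x',y')=F_{x'}(y')$ vanishes to order greater than $(i+1)em$ along the diagonal of $V_x\times V_x$. So the derivatives of $F_{x'}$ with respect to $x'$ of order at most $em$ belong to $L_i(x')$. Since $Z\subseteq Z_i$, they vanish at $y'$ when $x'=x(y')$. By Taylor's formula,
$$
F(y')=G(x,y')=O(|x-x(y')|^{em+1})=O(|y-y'|^{em+1})
$$
for $y'\in V_x$ near $y$. A small subvariety $C$ through $y$ lies in $V_x$, so $F$ vanishes on $C$ by B\'ezout's theorem. Thus $\{x\}\times(C\cap V^\circ)\subseteq Z_{i+1}$. As $Z$ is the only component of $Z_{i+1}$ through $(x,y)$, this set lies in $Z$.

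Put $Z^y=\{x:(x,y)\in Z\}$. We have shown that, for $y$ in a dense open set $V'$, one has $Z^y\subseteq Z^{y'}$ whenever $y$ and $y'\in V^\circ$ lie on a small subvariety. If also $y'\in V'$, equality holds by symmetry. Hence the rational map sending $y$ to the Chow point of the closure of $Z^y$ is given by invariant functions, and for general $y$ the set $Z^y$ depends only on $f(y)$. Since $y\in Z^y$, it follows that $Z^y$ is the whole fibre through $y$. So $Z=T$, a contradiction.

The claim says that every $F\in L_a(x)$ vanishes on $V_x$. Therefore $h_{V_x}(m)\leq\binom{aem+a}{a}$. For very general $x$ this holds for all $m$, and gives $\deg V_x\leq(ae)^a$. The degree of the fibres is constant on a dense open subset of $B$, so $(ii)$ follows.
\end{proof}

\section{A sharp inequality for smooth varieties}\label{sharp}

In this section $X\subset\Ps^r$ is smooth and irreducible of dimension $n$, and
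$$
\dim\Sec(X)=n+c,\qquad 1\leq c\leq n
$$
(if $c=0$, then $X$ is linear and there is nothing to prove). We keep the notation $\hat Z$ and $\sigma$. The idea is to let $k+1$ points of $X$ come together at a general point, and to take initial terms of the functions on $S^k(X)$. The role of the second fundamental form in the study of defective varieties goes back to \cite{GH,Landsberg}.

\begin{remark}\label{local}
$(i)$ Near a general point, in suitable affine coordinates, $X$ is a graph $x\mapsto(x,\psi(x))$, with $x\in\C^n$ and $\psi(x)=Q(x)+O(|x|^3)$. Here $Q$ is a vector of quadratic forms. The tangential variety $\Tan(X)$ is parametrized by $(x,u)\mapsto(x+u,\psi(x)+d\psi_x(u))$, and this map has rank $n+\rk dQ_u$ at $(0,u)$. By the theorem of Fulton and Hansen \cite{FH}, $\dim\Sec(X)\leq 2n$ implies $\Tan(X)=\Sec(X)$. Hence $dQ_u$ has rank $c$ for general $u$.

$(ii)$ Put $\nu(x)=(1,x,\psi(x))\in\C^{r+1}$. The substitution $F\mapsto F(\sum_{i=0}^ka_i\nu(x_i))$ embeds the homogeneous coordinate ring $R^{(k)}$ of $S^k(X)$ in
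$$
\C[a_0,\dots,a_k][[x_0,\dots,x_k]],
$$
and the degree of $F$ becomes the degree in $a$. Let $R$ be any subalgebra of this ring which is graded by the degree in $a$, with pieces $R_m$ of finite dimension. For $0\neq F\in R_m$, let $\ini(F)$ be the sum of the terms of $F$ of lowest total degree in $x$. These polynomials span a graded subalgebra $\ini(R)\subseteq\C[a,x]$, and $\dim\ini(R)_m=\dim R_m$.

$(iii)$ For $X=V_n$, the ring $R^{(k)}$ is the algebra $A^{(k)}$ generated by the entries of the symmetric matrix $\sum a_i(1,x_i)^{t}(1,x_i)$. Substitute $a_i=s_i^2$ and $x_i=w_i/s_i$, and put $v_i=(s_i,w_i)\in\C^{n+1}$. The matrix becomes $\sum v_i^tv_i$. Let $O(k+1)$ act by linear combinations of $v_0,\dots,v_k$. The first fundamental theorem of invariant theory \cite{Weyl} gives
$$
A^{(k)}=\C[v_0,\dots,v_k]^{O(k+1)}.
$$
For $k<n$ one has $\deg S^k(V_n)=\prod_{i=0}^{n-k-1}\binom{n+1+i}{n-k-i}/\binom{2i+1}{i}$ (see \cite{HT}). For $k=1$ the degree is $\binom{2n-1}{n}$.

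$(iv)$ Let $\mathbb L$ be the total space of $\mathcal O_X(-1)$, and let $\mu_X$ be the number of irreducible components of the general fibre of the sum $\mathbb L\times\mathbb L\to\widehat{\Sec(X)}$. Let $\tilde R$ be the integral closure of $R^{(1)}$ in the function field of $\mathbb L\times\mathbb L$. It is a finite $R^{(1)}$--module of rank $\mu_X$. Its elements are regular on the smooth variety $\mathbb L\times\mathbb L$, and it is stable under scaling. So $\tilde R$ is a graded algebra as in $(ii)$, and $\dim\tilde R_m$ is asymptotic to $\mu_X\deg\Sec(X)\cdot m^{n+c}/(n+c)!$.
\end{remark}

\begin{lemma}\label{initial}
One has $\ini(\tilde R)\subseteq A^{(1)}$, and $\ini(R^{(k)})\subseteq A^{(k)}$ for every $k\geq 1$.
\end{lemma}

\begin{proof}
We begin with an observation. Suppose that $G\in\C[a,x]$, viewed as a rational function of $v_0,\dots,v_k$, is invariant under $SO(k+1)$. Its poles lie among the hyperplanes $s_i=0$. As $k\geq 1$, none of these is stable under the connected group $SO(k+1)$, so $G$ is a polynomial in the $v_i$. It is also unchanged by $v_0\mapsto-v_0$. Hence it is invariant under $O(k+1)$, and $G\in A^{(k)}$.

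Let $k=1$. The linear forms on $\Ps^r$ show that $\ini(\tilde R)$ contains the components of
$$
\alpha=a_0+a_1,\qquad z=a_0x_0+a_1x_1,\qquad \zeta=a_0Q(x_0)+a_1Q(x_1),
$$
which also belong to $A^{(1)}$. They satisfy
$$
\alpha\zeta-Q(z)=a_0a_1Q(x_0-x_1).
$$
By Remark \ref{local}, $(i)$, they generate a field of transcendence degree at least $n+c+1$. But $\dim\ini(\tilde R)_m=O(m^{n+c})$, so $\ini(\tilde R)$ has transcendence degree at most $n+c+1$. Thus every $G\in\ini(\tilde R)$ is algebraic over the fraction field of $A^{(1)}$. Its orbit under $SO(2)$ is then finite, hence a single point. By the observation, $G\in A^{(1)}$.

Now let $k$ be arbitrary and let $F\in R^{(k)}$ be homogeneous. Expand $F$ in monomials in the variables $a_i,x_i$ with $i\geq 2$. Each coefficient is a homogeneous polynomial in $a_0\nu(x_0)+a_1\nu(x_1)$, hence lies in $R^{(1)}$. The corresponding coefficient of $\ini(F)$ is either zero or the initial form of that element. By the case $k=1$, $\ini(F)$ is invariant under the rotations of $v_0,v_1$. By symmetry it is invariant under the rotations of any pair $v_i,v_j$. These generate $SO(k+1)$, so $\ini(F)\in A^{(k)}$.
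\end{proof}

Since $S^k(X)$ may have smaller dimension than $S^k(V_n)$, one more step is needed to compare degrees.

\begin{lemma}\label{degree}
Let $\Sigma$ be an irreducible projective variety, and let $G$ be a graded subalgebra of its homogeneous coordinate ring. If $\dim G_m$ is asymptotic to $Nm^l/l!$, with $N>0$ and $l\geq 1$, then $N\leq\deg\Sigma$.
\end{lemma}

\begin{proof}
Clearly $l\leq\dim\Sigma$. Choose a transcendence basis $g_0,\dots,g_t$ of $G$ consisting of homogeneous elements of the same degree. Then $t\leq l$, and the $g_i$ define a dominant rational map $\Sigma\dashrightarrow\Ps^t$. It remains dominant on a general linear section $\Sigma'$ of dimension $l$, which is irreducible. So restriction to $\Sigma'$ is injective on $\C[g_0,\dots,g_t]$. A nonzero element of $G$ satisfies an equation over this ring with nonzero constant term, and therefore it cannot vanish on $\Sigma'$. Hence $\dim G_m\leq h_{\Sigma'}(m)$ for all $m$, and $N\leq\deg\Sigma'=\deg\Sigma$.
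\end{proof}

\begin{proof}[Proof of Theorem \ref{veronese}]
By Remark \ref{local}, $(ii)$, and Lemma \ref{initial},
$$
h_{S^k(X)}(m)=\dim\ini(R^{(k)})_m\leq\dim A^{(k)}_m=h_{S^k(V_n)}(m).
$$
For the degrees, apply Lemma \ref{degree} with $\Sigma=S^k(V_n)$ and $G=\ini(R^{(k)})$.
\end{proof}

\begin{corollary}\label{franchetta}
One has
$$
\mu_X\cdot\deg\Sec(X)\leq\binom{2c-1}{c}.
$$
In particular, if $X\subset\Ps^{n+c}$ is smooth and $\Sec(X)=\Ps^{n+c}$, with $c\leq n$, then the double locus of its projection from a general point has at most $\binom{2c-1}{c}$ irreducible components. For $c=n$ this number is attained by a general projection of $V_n$ to $\Ps^{2n}$.
\end{corollary}

\begin{proof}
For $n=c$, apply Lemmas \ref{initial} and \ref{degree} to $\ini(\tilde R)$. Suppose $n>c$. Let $p\in\widehat{\Sec(X)}$ be general, and let $H$ be a general hyperplane through $[p]$. Each component of the fibre of the sum over $p$ has dimension $n+1-c\geq 2$. It maps to the first factor $X$ with finite fibres, because $[p]\notin X$. So it has points, lying on no other component, whose first summand is in $H$. The second summand is then in $H$ as well. It follows that $\Sec(X\cap H)=\Sec(X)\cap H$ and $\mu_{X\cap H}\geq\mu_X$. The variety $X\cap H$ is smooth and has the same $c$, so the inequality follows by induction on $n$.

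The double locus of the projection from $[p]$ is the closure of the image in $X$ of the fibre over $p$, so it has at most $\mu_X$ components. For the projected Veronese variety, there are $\binom{2n-1}{n}$ points of $\Sec(V_n)$ over $[p]$. Each lies in the plane of a conic of $V_n$. These conics are distinct, since the centre of projection misses $\Sec(V_n)$, and they form the double locus.
\end{proof}

We also get a version of Corollary \ref{finite} for smooth varieties, with a much better constant.

\begin{corollary}\label{manifolds}
The variety $X$ lies in an irreducible variety $V$ with $\Sec(V)=\Sec(X)$ which is a component of an algebraic set defined by equations of degree at most $\binom{2n-1}{n}$. Hence the smooth $n$--folds with $\delta_X=0$ are exactly the smooth $n$--folds contained in the members of finitely many families of varieties $V\subseteq\Ps^{n(n+3)/2}$ with $\dim\Sec(V)\leq 2n$.
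\end{corollary}

\begin{proof}
Put $N=\binom{2n-1}{n}$. By Theorem \ref{veronese}, we may assume $r\leq n(n+3)/2$, and $\Sec(X)$ is defined as a set by equations of degree at most $N$. For $Z\subseteq\Ps^r$, let $Z^\perp$ be the set of points $y$ such that $\langle y,z\rangle\subseteq\Sec(X)$ for all $z\in Z$. It is again defined by equations of degree at most $N$. From $X\subseteq X^\perp$ we get $X\subseteq X^{\perp\perp}\subseteq X^\perp$. So any two points of $X^{\perp\perp}$ span a line contained in $\Sec(X)$. Take for $V$ a component of $X^{\perp\perp}$ containing $X$. Its degree is at most $N^r$.
\end{proof}

\begin{remark}\label{finalr}
$(i)$ The passage from $X$ to $V$ cannot be avoided. Let $V\subset\Ps^{13}$ be a general hyperplane section of the Grassmannian of lines in $\Ps^5$. Then $\Sec(V)$ is a cubic hypersurface, and the affine tangent spaces to $V$ at two general points meet in dimension $3$. Cut $V$ with a general hypersurface of degree $a\geq 3$ through these two points. We get a smooth sixfold $X$ of degree $d=14a$, whose affine tangent spaces at the two points meet in dimension $1$. By Terracini's Lemma $\Sec(X)=\Sec(V)$, for every $a$.

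Here $\Tan(X)=\Sec(X)$ has dimension $2n$ and degree $3$. So the inequality $\deg\Tan(X)\geq 2(d-n)$ considered in \cite{CD}, Remark 3.5, $(i)$, does not hold for $X$. By Theorem \ref{veronese}, it fails for every smooth variety with $\dim\Sec(X)=2n$ and $2(d-n)>\binom{2n-1}{n}$.

$(ii)$ The base $B$ in Theorem \ref{main} cannot be avoided either. A cone over a curve $C$ spanning at least a $\Ps^4$ is $1$--defective, and its secant variety is the cone over $\Sec(C)$, whose degree is unbounded. This also shows that Theorem \ref{veronese} fails for singular varieties. For a smooth example, take the rational normal scroll $S(1,l)\subset\Ps^{l+2}$ with $l\geq 6$. Its second secant variety is the join of a line with the second secant variety of a rational normal curve of degree $l$. It has dimension $7$ and degree $\binom{l-2}{3}$.

$(iii)$ Theorem \ref{main} does not list the varieties $V$, and its constant is presumably far from optimal. Nor have we determined when the degree bound in Theorem \ref{veronese} is attained. This leaves the following:

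\medskip
{\bf Question.} {\it Let $X$ be a smooth variety of dimension $n\geq 3$ with $\dim\Sec(X)=2n$ and $\mu_X\cdot\deg\Sec(X)=\binom{2n-1}{n}$. Is $X$ an isomorphic projection of $V_n$?}
\end{remark}

\end{document}
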